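\documentclass[11pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lb}{\mathcal{L}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{Limit Orders, Complete Ignorance, and Market Participation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ambiguity aversion is a leading explanation of why people stay out of asset markets or fail to react to prices. We determine when this explanation survives access to limit orders. Prices are noisy, fundamentals are completely unknown, and risk premia lie in a convex semialgebraic set, such as a box or an ellipsoid. The answer depends on one number, the volume growth exponent of the polar of this set. If it is zero, a Bayesian can abstain. If it is positive and at most two, no Bayesian abstains, yet abstention is the unique maxmin order, so the observational equivalence of Greinecker and Kuzmics fails. If it exceeds two, some limit order beats abstention in every model. Under constant absolute risk aversion, the same number classifies all orders that exhibit portfolio inertia. The criterion extends Stein's paradox to observations with an ambiguous bias.
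\end{abstract}

\newpage

\section{Introduction}

We determine when ambiguity aversion can explain non-participation and portfolio inertia if traders have access to limit orders. The setting is the standard one of noisy prices: the prices of $d$ assets equal their fundamental values, minus risk premia, plus normal noise. The decision-maker knows nothing about the fundamental values and knows only that the vector of premia lies in a convex set $B$. We attach to $B$ a number $\kappa$, which measures how fast the volume of its polar set grows, and show that there are three cases. If $\kappa=0$, some subjective expected utility maximizer abstains from trading, so ambiguity aversion is not needed to explain abstention. If $0<\kappa\leq 2$, no subjective expected utility maximizer abstains, yet abstention is the only order a maxmin trader can choose. If $\kappa>2$, a single limit order gives higher expected utility than abstention whatever the fundamentals and premia are. Ambiguity aversion adds to the explanation of non-participation in the middle case and only there.

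The idea that ambiguity keeps people out of markets goes back to \citet{DW} and has been developed in equilibrium by \citet{CWZ}, \citet{EO}, and \citet{MS}, among others. In these papers, a position is evaluated once its price is known. \citet{GK} observed that a trader who submits a price-contingent order beforehand can hedge ambiguity across prices. For a compact set of models with well-behaved densities, they prove that every order that is not strictly dominated is optimal for some probabilistic belief. They conclude that ambiguity aversion cannot be identified from a trader's order.

Their theorem leaves two questions open. First, it does not say whether the behavior that ambiguity aversion was meant to explain remains possible. Abstention is dominated in their motivating example and Bayesian in their appendix. Second, compactness excludes the trader with the best reason to stay out, one who cannot bound fundamentals at all. Their discussion suggests that neither the technical assumptions nor the number of assets matters much for the conclusion. We answer both questions for the noisy-price model and find that compactness and the number of assets are decisive.

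The number $\kappa$ is easy to compute for the two usual specifications of ambiguous premia, boxes and ellipsoids; see \citet{GUW}. For a box containing zero, it is the number of assets whose premium has a known weak sign. For an ellipsoid with zero on its boundary, it is $(d+1)/2$. Such boundary cases are the ones that matter for a maxmin trader in the sense of \citet{GS}, because a trader who holds anything acts on an extreme premium. Under constant absolute risk aversion, there is always a maxmin order that ignores prices, and no Bayesian would submit it unless it is zero. With a box, this passive order is strictly dominated as soon as it contains three assets. With an ellipsoid, a nonzero passive maxmin order is strictly dominated exactly when there are at least four assets.

The logic is as follows. A Bayesian abstains only if they believe that, at every price, expected final values equal the price. Noise works against this belief, since a price that is high relative to the belief is probably too high. The effect can be offset by expecting a high premium at high prices, but only to the extent that $B$ allows. We show that the belief must therefore be spread over the polar set of $B$. If this set is bounded, the belief is a probability distribution. If its volume grows at most quadratically, the belief is improper, but it can be truncated at vanishing cost, and this protects abstention against domination. If the volume grows like a higher power, we construct a dominating order from a random path that escapes to infinity through the polar set.

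The closest mathematical antecedents are in statistics. When $B=\{0\}$, we have $\kappa=d$, and our threshold is that of \citet{Stein56} and \citet{JS} for estimating a normal mean. \citet{Brown71} explained this threshold by the recurrence of a diffusion; \citet{Roshka} is a recent account. These results take the bias of the observation to be known. Here it is not identified, it can be different at every level of fundamentals, and one order has to work against all its values. Work on bounded bias, such as \citet{AKS}, is mostly concerned with worst-case risk. To our knowledge, the polar criterion is new, also as a statement about estimation. Our proofs borrow the differential inequalities of \citet{Stein81} and \citet{Brown88}, the truncation method of \citet{Blyth}, the volume tests surveyed by \citet{Grigoryan}, and the flows and random paths of \citet{Lyons} and \citet{LP}.

In finance, \citet{Jorion} uses Stein's estimator to infer mean returns from past data, whereas our trader sees a single price vector. \citet{AHLM} derive contrarian profits from noisy prices, and \citet{Perold} objects to such arguments that noise is of no use to someone who knows nothing about fundamentals. In our model with zero premia, the objection is right for one or two assets and wrong for three. \citet{HHT} show that a suitable index fund restores the participation of ambiguity-averse investors. Our trader needs no intermediary.

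Proposition \ref{bayes} characterizes when abstention is Bayesian. Proposition \ref{ineq} reduces domination to a differential inequality, and Proposition \ref{test}, the central technical result, decides its solvability by a volume test. Together they give Theorem \ref{main}, which allows for general risk preferences. Theorem \ref{inertia} extends the classification, under constant absolute risk aversion, to every order that is constant on some range of prices. Proposition \ref{equil} applies it to a market with endogenous prices.
\bigskip

Section \ref{sec:example} gives an example. Section \ref{sec:model} contains the model and the main results, Section \ref{sec:disc} their interpretation and limits, and Section \ref{sec:proofs} the remaining proofs. An appendix removes normality when $B$ is a polytope.

\section{Motivating Example}\label{sec:example}

There are $d$ assets with unknown fundamental values $\theta\in\R^d$. Prices are $p=\theta+U$, where $U$ is standard normal. In this section only, the decision-maker is risk neutral but pays a holding cost $|a|^2/2$ on a position $a\in\R^d$. An order $l$ buys the portfolio $l(p)$ at the price vector $p$. Its expected payoff is
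\begin{equation}\label{eq:example}
\E\big[l(p)\cdot(\theta-p)-\tfrac12|l(p)|^2\big]=\tfrac12\E|p-\theta|^2-\tfrac12\E|p+l(p)-\theta|^2 .
\end{equation}

A maxmin trader who waits for the price never trades, since no price rules out any $\theta$. A Bayesian never abstains. Indeed, integration by parts shows that $\E[l(p)\cdot(\theta-p)]=-\E\Div l(p)$, which is positive at every $\theta$ for the contrarian order $l(p)=-p/\sqrt{1+|p|^2}$. Under any belief, a small multiple of this order earns more than it costs.

Can an ambiguity-averse trader with limit orders abstain? By \eqref{eq:example}, an order is never worse than abstention exactly when $p+l(p)$ is never worse than $p$ as an estimator of $\theta$. For $d\leq2$, the only such order is $l=0$, by \citet{Blyth} and \citet{Stein56}. The maxmin trader then abstains and thereby reveals that they are not Bayesian. For $d\geq3$, the order
\[l(p)=-(d-2)\frac{p}{1+|p|^2}\]
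earns at least $\tfrac12(d-2)^2\,\E[1/(1+|p|^2)]>0$ at every $\theta$. The origin plays the role of an arbitrary guess about fundamentals. If the guess is right, the payoff is at least $(d-2)^2/(2d+2)$. For large $d$, this is nearly all of the payoff $d/2$ of a trader who knows $\theta$.
\bigskip

So far, the unconditional expected return was known to be zero. Now let $p=\theta-b+U$, where the premium $b$ is known only to lie in a set $B$. Fix $d=3$ and write $m=\theta-b$ for the mean price.

If $B=[-1,1]^3$, a Bayesian can abstain. Let $m$ have a density proportional to $e^{-|m_1|-|m_2|-|m_3|}$, and let $b_i$ be the sign of $m_i$. A high price then suggests positive noise, a reason to sell, and a positive premium, a reason to buy. The two cancel exactly.

If $B=[0,1]^3$, nothing offsets the reason to buy at low prices. A belief that supports abstention cannot thin out as prices fall, so it must cover an entire orthant. The part of an orthant within distance $r$ of its corner has volume of order $r^3$, and abstention turns out to be strictly dominated.

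If $B$ is the unit ball centered at $(1,0,0)$, the belief cannot thin out as $m_1$ falls, but it can do so slowly in the other two directions. It has to cover only a paraboloid, whose volume grows like $r^2$. Abstention turns out to be undominated, though not Bayesian. What counts is thus the growth rate of a volume, which need not equal the number of assets.

\section{Environment and Main Results}\label{sec:model}

Fix positive definite $d\times d$ matrices $\Sigma$ and $\Omega$ and a nonempty compact convex set $B\subseteq\R^d$. A \emph{model} is a pair $y=(\theta,b)$ in $Y=\R^d\times B$. In model $y$, the vector $p$ of prices and the vector $x$ of final values are independent, with
\[p\sim N(\theta-b,\Sigma),\qquad x\sim N(\theta,\Omega).\]
The vector $x-p$ of returns is then normal with mean $b$ and covariance matrix $S=\Sigma+\Omega$.

The Bernoulli utility function $u:\R\to\R$ is increasing, concave, and twice continuously differentiable, with $u(0)=0$, $u'(0)=1$, and $u''(0)<0$. We assume that $|u''(r)|\leq Ce^{C|r|}$ for some constant $C$. The leading example is constant absolute risk aversion (CARA), $u(r)=(1-e^{-\gamma r})/\gamma$ with $\gamma>0$.

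A \emph{limit order} is a bounded measurable function $l:\R^d\to\R^d$. Orders that agree almost everywhere are identified. A \emph{market order} is a constant limit order, and \emph{abstention} is the market order $0$. The payoff of $l$ in model $y$ is
\[V(l,y)=\E_y\,u\big(l(p)\cdot(x-p)\big),\]
which is bounded in $y$. The order $l'$ \emph{strictly dominates} $l$ if $V(l',y)>V(l,y)$ for all $y$, and $l$ is \emph{undominated} if there is no such $l'$. An order is \emph{Bayesian} if it maximizes $\int V(\cdot,y)\dd\beta(y)$ for some probability measure $\beta$ on $Y$. It is \emph{maxmin} if it maximizes $\inf_y V(\cdot,y)$, and \emph{safe} if $V(l,y)\geq0$ for all $y$. Bayesian orders are undominated. The theorem of \citet{GK} is the converse for compact sets of models.

\begin{rem}
We impose no position limits. The orders that we use to improve on abstention can be taken uniformly as small as we like, so any limits with zero in their interior would leave Theorem \ref{main} unchanged. Since $u$ is concave, randomization over orders would add nothing.
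\end{rem}

\begin{prop}\label{bayes}
Abstention is Bayesian if and only if $0$ is an interior point of $B$. If $0\notin B$, it is strictly dominated by a market order.
\end{prop}

It remains to decide what happens when $0$ is on the boundary of $B$. This includes the case $B=\{0\}$. For a vector field $f:\R^d\to\R^d$, write
\[\Lb_bf=b\cdot f-\Div(\Sigma f).\]
The first term is the premium that the order $f$ collects, and the second is its profit from trading against noise. Consider the system
\begin{equation}\label{eq:star}
\Lb_bf\geq|f|^2\quad\text{for all }b\in B,
\end{equation}
understood in the sense of distributions. It asks that expected profit cover a quadratic cost of risk at all prices and for all premia.

\begin{prop}\label{ineq}
The following are equivalent: (a) abstention is strictly dominated; (b) some nonzero limit order is safe; (c) the system \eqref{eq:star} has a nonzero bounded measurable solution.
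\end{prop}

The \emph{polar} of $B$ is the closed convex set
\[B^\circ=\{z\in\R^d\mid b\cdot z\leq1\text{ for all }b\in B\}.\]
It contains a neighborhood of $0$. Let
\[v(r)=\vol\{z\in B^\circ\mid |z|\leq r\},\qquad \epsilon_k=\big(4^k/v(2^k)\big)^{1/d}\quad(k=0,1,\dots).\]
The next result applies to every compact convex set $B$ that contains $0$.

\begin{prop}\label{test}
Let $0\in B$. If $\sum_k\epsilon_k^d=\infty$, abstention is the only safe order. If $\sum_k\epsilon_k<\infty$, abstention is strictly dominated.
\end{prop}

For the second part, we let a particle take independent steps, the $k$th of them uniformly distributed on $\epsilon_k\{z\in B^\circ\mid|z|\leq2^k\}$. The order trades against the mean flow of the particle. Each step lies in $\epsilon_kB^\circ$, so an adverse premium can take away at most $\epsilon_k$ per unit of flow. We pay for this by letting the mass of the particle grow, and the mass stays bounded because $\sum_k\epsilon_k<\infty$. Each step also spreads the particle over a volume of $4^k$, which keeps positions small enough for their risk to be covered.

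The two conditions are exhaustive when $v$ grows like a power. This is so whenever $B$ is \emph{semialgebraic}, that is, a finite union of sets defined by finitely many polynomial inequalities.

\begin{prop}\label{kappa}
Let $B$ be semialgebraic and $0\in B$. There is a number $\kappa(B)$ such that $v(r)/r^{\kappa(B)}$ is bounded and bounded away from zero for $r\geq1$. It is invariant under invertible linear transformations of $B$. It is zero if $0$ is an interior point of $B$ and at least one otherwise. For a polytope, it is the codimension of the smallest face containing $0$. For a solid ellipsoid with $0$ on its boundary, it is $(d+1)/2$.
\end{prop}

We set $\kappa(B)=\infty$ if $0\notin B$.

\begin{thm}\label{main}
Let $B$ be semialgebraic.
\begin{enumerate}
\item[(i)] If $\kappa(B)=0$, abstention is Bayesian.
\item[(ii)] If $0<\kappa(B)\leq2$, abstention is not Bayesian, but every other limit order has a negative payoff in some model. Abstention is then undominated and is the unique maxmin order.
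\item[(iii)] If $\kappa(B)>2$, abstention is strictly dominated.
\end{enumerate}
\end{thm}
\begin{proof}
Propositions \ref{bayes} and \ref{kappa} give the statements about Bayesian orders and the case $0\notin B$. If $0\in B$, then $\epsilon_k^d$ is of order $2^{(2-\kappa(B))k}$, and Proposition \ref{test} gives the rest.
\end{proof}

Ambiguity aversion is also used to explain weaker forms of inaction, such as a band of prices at which a trader keeps the same position. Call an order \emph{inertial} if it is constant on a set of prices of positive Lebesgue measure. For the rest of this section, utility is CARA. We first show what remains of observational equivalence without compactness. The argument adapts those of \citet{Stein55}, \citet{Sacks}, and \citet{Brown71}.

\begin{prop}\label{improper}
Assume CARA and let $l$ be undominated. There is a nonzero, possibly infinite, measure $\beta$ on $Y$ with a proper posterior at every price such that $l(p)$ maximizes posterior expected utility for almost every $p$. Moreover, $l$ agrees almost everywhere with a real analytic function.
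\end{prop}

In particular, an undominated order either never trades a given asset or trades it at almost all prices.

\begin{thm}\label{inertia}
Assume CARA and let $B$ be semialgebraic. An inertial order is undominated if and only if it is a market order $a$ with $\kappa(B-\gamma Sa)\leq2$. It is Bayesian if and only if it is a market order $a$ with $\kappa(B-\gamma Sa)=0$.
\end{thm}
\begin{proof}
A real analytic function that is constant on a set of positive measure is constant. By Proposition \ref{improper}, we need only consider market orders $a$. We have $u(r+s)-u(r)=e^{-\gamma r}u(s)$. Weighting model $(\theta,b)$ by $e^{-\gamma a\cdot(x-p)}$ shifts the mean of $x$ by $-\gamma\Omega a$ and that of $p$ by $\gamma\Sigma a$. Hence, for every order $l$,
\begin{equation}\label{eq:tilt}
V\big(a+l,(\theta,b)\big)-V\big(a,(\theta,b)\big)=\lambda(b)\,V\big(l,(\theta-\gamma\Omega a,\,b-\gamma Sa)\big),
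\end{equation}
where $\lambda(b)=\exp(-\gamma a\cdot b+\gamma^2a\cdot Sa/2)$ is bounded and bounded away from zero on $B$. So $a$ is undominated, or Bayesian, exactly when abstention is so for the set $B-\gamma Sa$. Now apply Theorem \ref{main}.
\end{proof}

For a polytope $B$, the undominated market orders are thus those for which $\gamma Sa$ lies in the interior of $B$ or in the relative interior of a face of codimension one or two. Only the first kind is Bayesian. A maxmin trader who trades at all chooses a point on the boundary. Let $b^*$ minimize $b\cdot S^{-1}b$ over $B$, and let $a^*=S^{-1}b^*/\gamma$.

\begin{cor}\label{maxmin}
Assume CARA. The market order $a^*$ is maxmin among all limit orders, and it is not Bayesian if $a^*\neq0$.
\begin{enumerate}
\item[(i)] Let $B$ be a product of intervals, and let $n$ be the number of assets $i$ for which $b_i^*$ is an endpoint of its interval. Every asset that $a^*$ trades is among them. If $n\leq2$, then $a^*$ is the only maxmin order. If $n\geq3$, it is strictly dominated.
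\item[(ii)] Let $B$ be a solid ellipsoid that does not contain $0$. Then $a^*$ is undominated if and only if $d\leq3$.
\end{enumerate}
\end{cor}

Already with one asset whose premium lies in an interval of positive numbers, a maxmin trader therefore has a unique optimal order, and no probabilistic belief rationalizes it for the same utility function.

\section{Discussion}\label{sec:disc}

A strictly dominated order is rejected by every preference that is monotone in the sense of \citet{GK}. This includes the smooth model of \citet{KMM} and the unanimity ordering of \citet{Bewley}. The maxmin criterion itself is not monotone in this strict sense when $Y$ is not compact. If $0\in B$, no order has a positive worst-case payoff, so in case (iii) of Theorem \ref{main} a pure maxmin trader is indifferent between abstention and the order that dominates it. Breaking ties by expected utility under any fixed belief gives a complete, transitive, and monotone preference. It chooses abstention in case (ii) and rejects it in case (iii).

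Complete ignorance is the most favorable assumption for abstention, and abstention does not survive any bound on fundamentals. Suppose it is known that $e\cdot\theta\geq t$ for some vector $e\neq0$. Buy $\delta e$ if $e\cdot p\leq t-1$, and nothing otherwise. Conditional on a purchase, the gain is at least $\delta(1+e\cdot(x-\theta))$, which has positive expected utility for small $\delta>0$. So abstention is strictly dominated, whatever $B$ is.
\bigskip

Prices need not be exogenous. Consider the economy of \citet{GrSt} with several assets, as in \citet{Admati}. A unit mass of informed CARA traders with risk aversion $\gamma_I$ observe $\theta$ and demand $(\gamma_I\Omega)^{-1}(\theta-p)$. The supply is $z\sim N(\mu,\Xi)$, independent of $x$, with $\Xi$ positive definite. A positive mass of uninformed traders have utility $u$ and submit limit orders. They know nothing about $\theta$, and they know only that $\mu$ lies in a compact convex semialgebraic set $M$. An \emph{equilibrium} consists of a price function of $(\theta,z)$ and orders such that markets clear and the orders of the uninformed are undominated given the price function.

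\begin{prop}\label{equil}
There is an equilibrium in which the uninformed abstain if and only if $\kappa(M)\leq2$. Their abstention is Bayesian if and only if $\kappa(M)=0$.
\end{prop}

In the benchmark with zero mean supply, ambiguity can thus sustain non-participation in a market for one or two assets, and in no larger market.
\bigskip

The dominating order makes the demand for one asset depend on the prices of others. This is unavoidable.

\begin{prop}\label{separate}
If $0\in B$, no nonzero order of the form $l(p)=\big(l_1(p_1),\dots,l_d(p_d)\big)$ is safe.
\end{prop}

Whether ambiguity can justify staying out therefore depends on the design of the exchange. If $\kappa(B)$ is finite and exceeds two, abstention is undominated as long as each order may refer only to its own price, and it becomes strictly dominated once orders may refer to the whole price vector.
\bigskip

The criterion can also be stated without reference to markets.

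\begin{prop}\label{stat}
Let $X\sim N(\theta-b,\Sigma)$, where $\theta\in\R^d$ and $b\in B$ are unknown and $B$ is semialgebraic. Then $X$ is an admissible estimator of $\theta$ under squared error loss if and only if $\kappa(B)\leq2$.
\end{prop}

For $B=\{0\}$, this is Stein's theorem. If the bias lies in a ball with the origin on its boundary, inadmissibility begins in dimension four.
\bigskip

Our results have limits. The covariance matrices are known. Theorem \ref{inertia} uses CARA, and for orders without inertia we have only the necessary condition in Proposition \ref{improper}. For convex sets that are not semialgebraic, Proposition \ref{test} leaves a gap near quadratic growth. Finally, when $\kappa(M)>2$, Proposition \ref{equil} rules out non-participation but does not construct an equilibrium with participation.

\section{Proofs}\label{sec:proofs}

Throughout, $c$ and $C$ are positive constants that do not depend on the model and may change from line to line. In model $y=(\theta,b)$, we write $m=\theta-b$ and $U=p-m$. The pair $(m,b)$ also ranges over $\R^d\times B$. Let $\varphi$ be the density of $N(0,\Sigma)$, and let
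\[G(l,y)=\E_y\big[l(p)\cdot(\theta-p)\big]\]
be the expected profit of $l$. We have $\theta-p=b-(p-m)$ and $(p-m)\varphi(p-m)=\Sigma\nabla_m\varphi(p-m)$. This gives Stein's identity
\begin{equation}\label{eq:stein}
G(l,y)=\Lb_b(\varphi*l)(m).
\end{equation}
If $l$ has bounded continuous derivatives, the right side equals $\E_y[\Lb_bl(p)]$.

\begin{lem}\label{bounds}
For every $\alpha>0$, there are $c,C>0$ such that all orders with $|l|\leq\alpha$ satisfy, in all models,
\[G(l,y)-C\,\E_y\big[|l(p)|^2e^{C|U|}\big]\leq V(l,y)\leq G(l,y)-c\,\E_y|l(p)|^2 .\]
\end{lem}
\begin{proof}
Let $\rho(r)=r-u(r)$, so that $G(l,y)-V(l,y)=\E_y\rho\big(l(p)\cdot(x-p)\big)$. We have $\rho(r)\leq Cr^2e^{C|r|}$ and $|x-p|\leq C+|U|+|x-\theta|$. Integrating out $x-\theta$ gives the first inequality.

The function $\rho$ is convex with $\rho(0)=\rho'(0)=0$ and $\rho''(0)>0$, so $\rho(r)\geq cr^2$ on any given bounded interval. Conditional on $p$, the gain is normal with a standard deviation $\sigma$ between $c|l(p)|$ and $C\alpha$. Whatever its mean, its absolute value is at least $\sigma$ with probability at least $1/10$. On this event, $\rho$ is at least $\min\{\rho(\sigma),\rho(-\sigma)\}\geq c|l(p)|^2$. This gives the second inequality.
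\end{proof}

We next construct the belief that supports abstention. Suppose $0\in B$, and let $h(z)=\max_{b\in B}b\cdot z$. The function $h$ is nonnegative, convex, and Lipschitz, its gradient exists and lies in $B$ almost everywhere, and $B^\circ=\{h\leq1\}$. Define
\[w(m)=e^{-h(\Sigma^{-1}m)},\qquad b(m)=(\nabla h)(\Sigma^{-1}m).\]
Then $\Sigma\nabla w+wb=0$ almost everywhere. For a smooth vector field $g$ and a compactly supported Lipschitz function $\psi$, integration by parts gives
\begin{equation}\label{eq:balance}
\int\psi(m)w(m)\,(\Lb_{b(m)}g)(m)\dd m=\int w\,g\cdot\Sigma\nabla\psi\dd m .
\end{equation}

\begin{proof}[Proof of Proposition \ref{bayes}]
If $0$ is an interior point of $B$, then $h(z)\geq c|z|$, and $w$ is integrable. Let $\beta$ be the distribution of the model $(m+b(m),b(m))$ when $m$ has a density proportional to $w$. Given an order $l$, the field $g=\varphi*l$ and its derivatives are bounded. Apply \eqref{eq:balance} to $\psi(\cdot/R)$, where $\psi=1$ near $0$, and let $R\to\infty$. By \eqref{eq:stein}, we get $\int G(l,y)\dd\beta=0$. By Lemma \ref{bounds}, $\int V(l,y)\dd\beta\leq0$, so abstention is optimal.

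If $0$ is not an interior point, there is $e\neq0$ with $e\cdot b\geq0$ for all $b\in B$. Let $l(p)=s(e\cdot p)\,e$, where $s(t)=1/(1+\exp t)$. Then
\[\Lb_bl(p)=s(e\cdot p)\,e\cdot b-s'(e\cdot p)\,e\cdot\Sigma e>0,\]
so $G(l,y)>0$ for all $y$. By Lemma \ref{bounds}, $V(\delta l,y)\geq\delta G(l,y)-C\delta^2$ for $0<\delta\leq1$. Under any belief, the integral of the right side is positive for small $\delta$.

If $0\notin B$, we can choose $e$ with $e\cdot b\geq1$ on $B$. The market order $\delta e$ then has payoff at least $\delta-C\delta^2$ in every model.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ineq}]
Clearly (a) implies (b). Let $l\neq0$ be safe and $g=\varphi*l$. By Lemma \ref{bounds}, \eqref{eq:stein}, and Jensen's inequality, for all $b\in B$ and at every point,
\[\Lb_bg\geq c\,\varphi*|l|^2\geq c|g|^2 .\]
The middle term is positive, so $g\neq0$. Thus $cg$ is a nonzero bounded solution of \eqref{eq:star}, and (b) implies (c).

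Let $f$ be as in (c). This means that $\int(\psi\,b\cdot f+f\cdot\Sigma\nabla\psi)\geq\int\psi|f|^2$ for all $b\in B$ and all smooth compactly supported $\psi\geq0$. Since $f$ is bounded, the inequality extends to all $\psi\geq0$ that are integrable together with their weak gradient. In particular, it holds for translates of the probability density $\omega(z)$ proportional to $e^{-|z|}$. Let $g=\omega*f$ and $q=\omega*|f|^2$. Then $g$ is bounded and has bounded continuous derivatives, $q$ is positive, and
\begin{equation}\label{eq:gq}
\Lb_bg\geq q\geq|g|^2,\qquad e^{-|z|}q(m)\leq q(m+z)\leq e^{|z|}q(m).
\end{equation}
For $0<\delta\leq1$, Lemma \ref{bounds} and \eqref{eq:stein} give
\[V(\delta g,y)\geq\delta\,\E_yq(p)-C\delta^2\,\E_y\big[q(p)e^{C|U|}\big]\geq q(m)\,(c\delta-C\delta^2).\]
For small $\delta$, this is positive in every model. So (c) implies (a).
\end{proof}

We state the first half of Proposition \ref{test} in a form that allows for unbounded functions.

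\begin{lem}\label{liouville}
Let $0\in B$ and $\sum_k\epsilon_k^d=\infty$. Let $l:\R^d\to\R^d$ be measurable, and suppose that for some $c>0$ and all $y$, we have $\E_y|l(p)|^2<\infty$ and $G(l,y)\geq c\,\E_y|l(p)|^2$. Then $l=0$ almost everywhere.
\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality, $G(l,y)\leq C(\E_y|l(p)|^2)^{1/2}$. Hence $q=\varphi*|l|^2$ is bounded, $g=\varphi*l$ is smooth, and \eqref{eq:stein} holds. We have $\Lb_bg\geq cq$ for all $b\in B$, and $|g|^2\leq q$. Apply \eqref{eq:balance} to $\psi=\chi^2$, where $\chi\geq0$ is Lipschitz with compact support:
\[c\int\chi^2wq\leq2\int\chi w\,g\cdot\Sigma\nabla\chi\leq C\Big(\int\chi^2wq\Big)^{1/2}\Big(\int w|\nabla\chi|^2\Big)^{1/2}.\]
Therefore,
\begin{equation}\label{eq:energy}
\int\chi^2wq\leq C\int w|\nabla\chi|^2 .
\end{equation}

Since $B^\circ$ is convex and contains $0$, we have $v(2r)\leq2^dv(r)$, and for $t>0$ the set $\{z\mid h(z)\leq t,\,|z|\leq r\}$ has volume at most $\max\{1,t\}^dv(r)$. Writing $e^{-h}=\int_h^\infty e^{-t}\dd t$, we obtain $\int_{|z|\leq r}e^{-h(z)}\dd z\leq Cv(r)$.

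Let $\chi_k(m)$ equal $1$ for $|\Sigma^{-1}m|\leq2^k$, equal $0$ for $|\Sigma^{-1}m|\geq2^{k+1}$, and be linear in $|\Sigma^{-1}m|$ in between. Then
\[\int w|\nabla\chi_k|^2\leq C4^{-k}v(2^k)=C\epsilon_k^{-d}.\]
Let $s_N=\sum_{k\leq N}\epsilon_k^d$ and $\chi=s_N^{-1}\sum_{k\leq N}\epsilon_k^d\chi_k$. The gradients of the $\chi_k$ have essentially disjoint supports, so the right side of \eqref{eq:energy} is at most $C/s_N$, which tends to zero. But $\chi=1$ on $\{|\Sigma^{-1}m|\leq1\}$ for every $N$. So $q$ vanishes on this set, and $l=0$ almost everywhere because $\varphi>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
The first statement follows from Lemmas \ref{bounds} and \ref{liouville}. For the second, assume $\sum_k\epsilon_k<\infty$. We construct a solution of \eqref{eq:star}.

Let $Z_0,Z_1,\dots$ be independent, with $Z_k$ uniformly distributed on the set $\epsilon_k\{z\in B^\circ\mid|z|\leq2^k\}$. This set has volume $4^k$, and
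\[|Z_k|\leq\epsilon_k2^k,\qquad b\cdot Z_k\leq\epsilon_k\quad\text{for all }b\in B.\]
For $k\leq t\leq k+1$, define a position and a mass by
\begin{align*}
\Gamma(t)&=\Sigma\big(Z_0+\dots+Z_k+(t-k)Z_{k+1}\big),\\
A(t)&=\exp\big(2(\epsilon_1+\dots+\epsilon_k+(t-k)\epsilon_{k+1})\big).
\end{align*}
The function $A$ is bounded, $A(0)=1$, and $A'=2\epsilon_{k+1}A$ on $(k,k+1)$. For $t$ in this interval, $\Gamma(t)$ contains the independent summand $\Sigma Z_k$, so it has a density bounded by $C4^{-k}$. We can therefore define functions $\pi_k$ and vector fields $f_k$ by requiring, for all bounded measurable $\psi$,
\begin{align*}
\int\psi\,\pi_k&=\E\int_k^{k+1}A(t)\,\psi(\Gamma(t))\dd t,\\
\int\psi\,f_k&=-\E\int_k^{k+1}A(t)\,\psi(\Gamma(t))\,Z_{k+1}\dd t .
\end{align*}
For each $b\in B$, we have almost everywhere
\[0\leq\pi_k\leq C4^{-k},\qquad|f_k|\leq\epsilon_{k+1}2^{k+1}\pi_k,\qquad b\cdot f_k\geq-\epsilon_{k+1}\pi_k .\]
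The series $f=\sum_kf_k$ and $q=\sum_k\epsilon_{k+1}\pi_k$ converge in the essential supremum norm, $q$ is not zero, and $b\cdot f\geq-q$. By the Cauchy--Schwarz inequality,
\[|f|^2\leq q\sum_k\epsilon_{k+1}4^{k+1}\pi_k\leq C_0\,q\]
for some constant $C_0$.

Let $\psi\geq0$ be smooth with compact support. Since $\Gamma'=\Sigma Z_{k+1}$ on $(k,k+1)$, integration by parts in $t$ gives
\begin{align*}
\sum_{k<N}\int f_k\cdot\Sigma\nabla\psi&=-\E\int_0^NA(t)\frac{\mathrm d}{\mathrm dt}\psi(\Gamma(t))\dd t\\
&=\E\psi(\Gamma(0))-A(N)\,\E\psi(\Gamma(N))+2\sum_{k<N}\epsilon_{k+1}\int\psi\,\pi_k .
\end{align*}
The second term is at most $C4^{-N}\int\psi$ in absolute value. Letting $N\to\infty$ shows that $-\Div(\Sigma f)\geq2q$ in the sense of distributions. In particular, $f\neq0$. For all $b\in B$, we conclude that
\[\Lb_bf\geq2q-q\geq|f|^2/C_0 .\]
So $f/C_0$ solves \eqref{eq:star}, and Proposition \ref{ineq} applies.
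\end{proof}

\begin{proof}[Proof of Proposition \ref{kappa}]
Let $P_r=\{z\in B^\circ\mid|z|\leq r\}$, and let $D(r)$ be the maximum of $|\det(z_1,\dots,z_d)|$ over $z_1,\dots,z_d\in P_r$. For a maximizing tuple, $P_r$ contains the simplex with vertices $0,z_1,\dots,z_d$. By Cramer's rule, it is contained in $\{\sum_it_iz_i\mid|t_i|\leq1\}$. So $D(r)/d!\leq v(r)\leq2^dD(r)$. The function $D$ is positive, and it is semialgebraic by the Tarski--Seidenberg theorem. Every positive semialgebraic function of $r$ is asymptotic to $cr^\kappa$ as $r\to\infty$, for some $c>0$ and some rational $\kappa$; see \citet{DM}. This defines $\kappa(B)$. An invertible linear transformation of $B$ transforms $B^\circ$ linearly and so does not change the exponent.

The recession cone of $B^\circ$ is the normal cone $N=\{z\mid b\cdot z\leq0\text{ for all }b\in B\}$. If $0$ is an interior point of $B$, then $B^\circ$ is bounded and $\kappa(B)=0$. Otherwise $N\neq\{0\}$. Since $B^\circ$ contains the sum of $N$ and a ball, $\kappa(B)\geq\dim N\geq1$. If $B$ is a polytope, the polyhedron $B^\circ$ is also contained in the sum of $N$ and a bounded set. Then $\kappa(B)=\dim N$, the codimension of the smallest face containing $0$.

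An ellipsoid with $0$ on its boundary is a linear image of the unit ball centered at $(1,0,\dots,0)$. The polar of this ball is
\[\{z\mid z_1+|z|\leq1\}=\{z\mid z_2^2+\dots+z_d^2\leq1-2z_1\},\]
for which $v(r)$ is of order $r^{1+(d-1)/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{improper}]
Let $l_0$ be undominated, and write $R(l,y)=1-\gamma V(l,y)$. We use the coordinates $(m,b)$ on $Y$. For a measure $\beta$ on $Y$, we have $\int R(l,y)\dd\beta=\int J_\beta(p,l(p))\dd p$, where
\begin{align*}
J_\beta(p,a)&=\int\varphi(p-m)\exp\big(-\gamma a\cdot(m+b-p)+\gamma^2a\cdot\Omega a/2\big)\dd\beta\\
&=e^{\gamma^2a\cdot Sa/2}\int\varphi(p-\gamma\Sigma a-m)\,e^{-\gamma a\cdot b}\dd\beta .
\end{align*}
Let $H_\beta(z)=\int\varphi(z-m)\dd\beta$. For $a$ in a bounded set, the ratio of $J_\beta(p,a)$ to $H_\beta(p-\gamma\Sigma a)$ is bounded and bounded away from zero, uniformly in $p$ and $\beta$.

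We first find beliefs for which $l_0$ is almost optimal. The set $\mathcal D$ of orders with $|l-l_0|\leq1$ is convex and weakly compact in $L^2(\varphi)$. On $\mathcal D$, each $R(\cdot,y)$ is strictly convex and norm continuous, hence weakly lower semicontinuous. No $l\in\mathcal D$ other than $l_0$ satisfies $R(l,y)\leq R(l_0,y)$ for all $y$, since $(l+l_0)/2$ would then strictly dominate $l_0$. Fix a model $y_0$ with $m=0$ and a number $\eta>0$. It follows that the inequalities
\[R(l,y)-R(l_0,y)+\eta1_{\{y=y_0\}}\leq0\qquad(y\in Y)\]
have no solution in $\mathcal D$. By compactness, some finite subsystem, which we may take to include $y_0$, has none. The vectors that lie weakly above the left sides of this subsystem for some $l\in\mathcal D$ form a convex set that does not contain $0$. Separating it from $0$ gives a nonzero measure $\beta\geq0$ with finite support such that
\[\int\big(R(l_0,y)-R(l,y)\big)\dd\beta\leq\eta\,\beta(\{y_0\})\quad\text{for all }l\in\mathcal D.\]
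Normalize $\beta$ so that $H_\beta(0)=1$. Then $\beta(\{y_0\})\leq1/\varphi(0)$. By convexity, the inequality holds for an arbitrary order $l$ if we multiply the right side by $\max\{1,\|l-l_0\|_\infty\}$. Letting $\eta\to0$, we obtain measures $\beta_j$ with $H_{\beta_j}(0)=1$ such that
\begin{equation}\label{eq:regret}
\limsup_j\int_Q\big(J_{\beta_j}(p,l_0(p))-J_{\beta_j}(p,a(p))\big)\dd p\leq0
\end{equation}
for every bounded measurable set $Q$ and every bounded measurable function $a$ on $Q$.

Next, we show that no mass escapes to infinity. Take $a(p)=(\gamma\Sigma)^{-1}p$ in \eqref{eq:regret}. Then $J_{\beta_j}(p,a(p))$ is bounded on $Q$, uniformly in $j$, and so
\begin{equation}\label{eq:local}
\sup_j\int_QH_{\beta_j}\big(p-\gamma\Sigma l_0(p)\big)\dd p<\infty .
\end{equation}
Define probability measures by $\mathrm d\nu_j=\varphi(m)\dd\beta_j$, so that
\[H_{\beta_j}(z)=e^{-z\cdot\Sigma^{-1}z/2}\int e^{z\cdot\Sigma^{-1}m}\dd\nu_j .\]
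Let $\alpha=1+\|\gamma\Sigma l_0\|_\infty$. With $Q$ the unit ball around a point $z$, \eqref{eq:local} shows that $\int\exp\big(z\cdot\Sigma^{-1}m-\alpha|\Sigma^{-1}m|\big)\dd\nu_j$ is bounded in $j$. Sum over the $2d$ points $z$ at distance $r$ from $0$ on the coordinate axes. This gives, for every $r$,
\[\sup_j\int\exp\big((r/\sqrt d-\alpha)\,|\Sigma^{-1}m|\big)\dd\nu_j<\infty .\]

Since $B$ is compact, a subsequence of $(\nu_j)$ converges weakly to a probability measure $\nu$ with finite exponential moments of all orders. Let $\mathrm d\beta=\mathrm d\nu/\varphi(m)$. Then $H_\beta$ is finite and positive, so posteriors are proper. Along the subsequence, $J_{\beta_j}$ converges to $J_\beta$ pointwise and is locally uniformly bounded. Pass to the limit in \eqref{eq:regret} for constant $a$ with rational coordinates. It follows that $l_0(p)$ minimizes $J_\beta(p,\cdot)$ for almost every $p$. This is the first claim, because $J_\beta(p,a)/H_\beta(p)$ is the posterior expectation of $e^{-\gamma a\cdot(x-p)}$.

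Finally, $J_\beta$ is real analytic by the moment bounds. The function $\log J_\beta(p,\cdot)$ is the sum of $\gamma^2a\cdot\Omega a/2$ and a convex function. It has a unique minimizer for every $p$, and its Hessian is positive definite. By the analytic implicit function theorem, the minimizer is real analytic in $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maxmin}]
For a market order, $V(a,y)=u(a\cdot b-\gamma a\cdot Sa/2)$. The first-order condition for $b^*$ is $a^*\cdot(b-b^*)\geq0$ for all $b\in B$. So the worst-case payoff of $a^*$ is attained exactly on $\R^d\times F$, where $F=\{b\in B\mid a^*\cdot b=a^*\cdot b^*\}$. For any order $l$, the field $g=\varphi*l$ is bounded. By the divergence theorem, the average of $G(l,(m,0))=-\Div(\Sigma g)(m)$ over large balls tends to zero. Hence $\inf_mV(l,(m,0))\leq0$. By \eqref{eq:tilt} with $a=a^*$ and $b=b^*$, no order has a higher worst-case payoff than $a^*$. If $a^*\neq0$, the first-order condition puts $b^*=\gamma Sa^*$ on the boundary of $B$, so $a^*$ is not Bayesian by \eqref{eq:tilt} and Proposition \ref{bayes}.

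In case (i), the first-order condition shows that $b_i^*$ is an endpoint whenever $a_i^*\neq0$, and that $F$ arises from $B$ by replacing the intervals of these assets by $\{b_i^*\}$. Thus $\kappa(B-b^*)=\kappa(F-b^*)=n$. If $n\geq3$, Theorem \ref{inertia} applies. If $n\leq2$ and $a^*+l$ is maxmin, then $l$ is safe for the set $F-b^*$ by \eqref{eq:tilt}, and $l=0$ by Proposition \ref{test}. In case (ii), $\kappa(B-b^*)=(d+1)/2$, and Theorem \ref{inertia} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equil}]
If the uninformed abstain, markets clear if and only if $p=\theta-\gamma_I\Omega z$. This is the environment of Section \ref{sec:model} with $\Sigma=\gamma_I^2\Omega\Xi\Omega$ and $B=\gamma_I\Omega M$. Since $\kappa(B)=\kappa(M)$, the claim follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{separate}]
For $b=0$, Lemma \ref{bounds} gives $V(l,y)\leq\sum_iW_i(\theta_i)$, where
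\[W_i(t)=\E\big[l_i(p_i)(t-p_i)-c\,l_i(p_i)^2\big],\qquad p_i\sim N(t,\Sigma_{ii}).\]
Apply Lemma \ref{liouville} in dimension one with the set $\{0\}$. It shows that $\inf W_i<0$ unless $l_i=0$, in which case $W_i=0$. As the $\theta_i$ can be chosen separately, $l$ is safe only if every $l_i$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stat}]
Write an estimator with finite risk as $X+l(X)$ and identify $X$ with $p$. Its risk is lower than that of $X$ by $2G(l,y)-\E_y|l(p)|^2$. If $\kappa(B)\leq2$, Lemma \ref{liouville} shows that this is nonnegative for all $y$ only when $l=0$. If $\kappa(B)>2$, Theorem \ref{main} and the proof of Proposition \ref{ineq} provide a field $g$ satisfying \eqref{eq:gq}. For $l=g$, the improvement is at least $\E_yq(p)>0$.
\end{proof}

\section*{Appendix: Noise That Is Not Normal}

For polytopes, Theorem \ref{main} does not depend on knowing the shape of the noise. Enlarge the set of models as follows. The noise $U=p-\theta+b$ may have any density with mean zero, covariance matrix $\Sigma$, and $\E|U|^4\leq K$, where $K$ is a constant large enough to admit the normal distribution. The residual $x-\theta$ is independent of $U$ and may have any distribution with mean zero and covariance matrix $\Omega$.

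\begin{prop}
If $B$ is a polytope and $u''$ is bounded, Theorem \ref{main} holds for the enlarged set of models.
\end{prop}
\begin{proof}
Since $r-u(r)\leq Cr^2$, we have in all models
\begin{equation}\label{eq:app}
V(l,y)\geq G(l,y)-C\,\E_y\big[|l(p)|^2(1+|U|^2)\big].
\end{equation}
Part (i) and the uniqueness of the safe order in part (ii) use only normal models. The order $s(e\cdot p)e$ from the proof of Proposition \ref{bayes} still has a positive expected profit in every model, because $s$ is positive and $s(e\cdot p)$ is negatively correlated with $e\cdot p$. With \eqref{eq:app}, that proof therefore gives the rest of part (ii) and the case $0\notin B$.

Now let $0\in B$ and $\kappa(B)\geq3$. The normal cone of $B$ at $0$ has dimension at least three, so there are three linearly independent portfolios whose premia are nonnegative throughout $B$. We trade only these and condition only on their prices. We may thus assume that $d=3$ and $B\subseteq[0,\infty)^3$.

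Let $\chi\geq0$ be a smooth function on the unit sphere that has integral one and vanishes outside the cone $-\Sigma[0,\infty)^3$. The field $\zeta(z)=\chi(z/|z|)\,z/|z|^3$ has the unit mass at $0$ as its divergence. So the field $-\Sigma^{-1}(\zeta*|\cdot|^{-2})$ has nonnegative coordinates, and $-\Div(\Sigma\,\cdot)$ maps it to $|z|^{-2}$. It is homogeneous of degree $-1$. It is smooth away from $0$, as one sees by splitting the convolution so that derivatives fall on the factor that is not singular. Convolve it with a smooth probability density supported in the unit ball, call the result $f$, and let $f_R(z)=f(z/R)/R$ for $R\geq1$. Then $f_R$ has nonnegative coordinates, and
\[-\Div(\Sigma f_R)(z)\geq(R+|z|)^{-2},\qquad|D^kf_R(z)|\leq C(R+|z|)^{-1-k}\quad(k=0,1,2),\]
with $C$ independent of $R$.

Fix a model, and let $t=R+|m|$ and $T=f_R(m+U)-f_R(m)-Df_R(m)U$. If $|U|\leq t/2$, Taylor's theorem gives $|T|\leq C|U|^2/t^3$. If $|U|>t/2$, then $|T|\leq C(1+|U|/t^2)\leq C(|U|^2+|U|^3)/t^3$. Since $b\cdot f_R\geq0$, we get
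\[G(f_R,y)\geq-\E[U\cdot f_R(m+U)]=-\Div(\Sigma f_R)(m)-\E[U\cdot T]\geq\frac{1-C/R}{t^2}.\]
Choose $R$ so that this is at least $1/(2t^2)$. Because $t\leq(R+|p|)(1+|U|)$, we have $|f_R(p)|\leq C(1+|U|)/t$. By \eqref{eq:app} and the bound on fourth moments,
\[V(\delta f_R,y)\geq(\delta/2-C\delta^2)/t^2 .\]
For small $\delta>0$, this is positive in every model.
\end{proof}

\end{document}
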